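\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\dv}[1]{{\underline{#1}}}
\newcommand{\fd}{{\boldsymbol{d}}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Gr}[2]{\operatorname{Gr}_Q\binom{#2}{#1}}
\newcommand{\Fl}[2]{\operatorname{Fl}_Q\binom{#2}{#1}}

\title{Subfunctors of Hom and the Hall algebra at $q=0$}
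\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wolf proved that, for a Dynkin quiver, sending an orbit closure to the sum of
the isomorphism classes it contains is an isomorphism from the algebra of
Reineke's generic extension monoid to the Hall algebra at $q=0$. His proof
transports quiver flags along reflection functors.

We give a short proof which stays on one quiver. It counts the subfunctors of
$\Hom(-,X)$ with the dimensions of $\Hom(-,M)$ in two ways. The same count
shows that a non-empty quiver flag variety of a preprojective representation
has $1$ modulo $q$ points over $\F_q$.
\end{abstract}

\maketitle

The number of points of a non-empty Grassmannian over $\F_q$ is a Gaussian
binomial coefficient, so it is congruent to $1$ modulo $q$. For quiver
Grassmannians and quiver flags, which parametrise subrepresentations and chains
of subrepresentations, this congruence fails in general. For a Dynkin quiver
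$Q$ it holds, although these varieties can be singular and reducible.

The congruence links two ways of multiplying representations of $Q$. Ringel's
generic Hall algebra $\mathcal{H}_q(Q)$ counts extensions over finite fields
\cite{Ri}. Reineke's generic extension monoid $\mathcal{M}(Q)$ only records
which extensions exist \cite{Re1,Re3}. Using generators and relations, Reineke
identified the monoid algebra with a quantised enveloping algebra specialised
at $q=0$ \cite{Re2}. The main theorem of Wolf's paper \cite[Theorem 7.2]{Wo1},
also contained in his thesis \cite{Wo2}, determines all the coefficients: the
map
\[
\Psi\colon \Q\mathcal{M}(Q)\to\mathcal{H}_0(Q),\qquad
\A\mapsto\sum_{[X]\in[\A]}u_X,
\]
is an isomorphism of $\Q$-algebras.

To prove this, Wolf stratifies each flag variety by ranks at a sink and fibres
the strata over smaller flag varieties. He reflects these, corrects the type of
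the flag by a recursion, and compares the result with the dual stratification
on the reflected quiver. This is repeated until the representation vanishes.
We know of no other published proof of the explicit formula.

We replace all of these steps by one double count. Given $M$ and $X$, consider
the subfunctors of $\Hom(-,X)$ which have the same dimensions as $\Hom(-,M)$.
They can be built one indecomposable at a time, each choice ranging over an
ordinary Grassmannian, and left exactness of $\Hom$ shows that the construction
never gets stuck. They can also be sorted by the subrepresentation of $X$ which
they determine. Comparing the two counts gives Theorem~\ref{thm:count}, and
Wolf's theorem follows by induction on the length of a flag. From
representation theory we need only Gabriel's theorem with the usual ordering of
the indecomposables, which also underlies Wolf's proof.

Several of the ideas have a history. Zwara \cite{Zw} used Grassmannians of
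$\End(Y)$-submodules of $\Hom(Y,X)$ to resolve orbit closures and to prove that
these are unibranch. Related functor Grassmannians desingularise quiver
Grassmannians in \cite{CFR,CBS}. Nakajima \cite{Na} proved connectedness of
graded quiver varieties by an induction through Grassmann bundles. The
comparison of Hom dimensions with degenerations is due to Riedtmann \cite{Rie}
and Bongartz \cite{Bo}, and Kerkmann and Reineke \cite{KR} gave a criterion of
this kind for a Dynkin quiver Grassmannian to be non-empty. We use none of
these results. The passage from flag counts to $\Psi$ in
Section~\ref{sec:hall} follows Wolf. Our contribution is the double count of
Section~\ref{sec:subfun} and its use in Section~\ref{sec:flags}.

\section{Geometric setup}

Until Section~\ref{sec:preproj}, $Q$ is a Dynkin quiver. Representations are
finite dimensional over a field $k$, and $[M,N]:=\dim_k\Hom(M,N)$. The Euler
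form satisfies $\langle\dimv M,\dimv N\rangle=[M,N]-\dim_k\Ext^1(M,N)$. For a
vertex $a$ let $S_a$ be the simple representation, $\epsilon_a$ its dimension
vector and $P_a$ its projective cover. We identify $X_a$ with $\Hom(P_a,X)$.
The linear map attached to an arrow $a\to b$ is then composition with a
morphism $P_b\to P_a$.

The following is standard, see \cite{Ga,BGP} and \cite[Chapter VIII]{ARS}. Any
numbering which increases along the arrows of the Auslander--Reiten quiver
will do.

\begin{theorem}[Gabriel; Bernstein, Gel$'$fand and Ponomarev]
There is a numbering $\beta_1,\dots,\beta_n$ of the positive roots with the
following property. Over every field there are, up to isomorphism, exactly $n$
indecomposable representations $E_1,\dots,E_n$, with $\dimv E_i=\beta_i$, and
\begin{equation}\label{eq:order}
\Hom(E_j,E_i)=0\ \text{ for } i<j,\qquad
\Ext^1(E_i,E_j)=0\ \text{ for } i\le j.
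\end{equation}
\end{theorem}

Thus $[E_i,E_j]$ equals $\langle\beta_i,\beta_j\rangle$ for $i\le j$ and is
zero otherwise. In particular $\End(E_i)=k$. Recording the multiplicities of
the $E_i$ identifies the isomorphism classes over any field with
$\Phi:=\N^n$. We use one letter for an element of $\Phi$ and for its
representatives over all fields. The numbers $[E_i,M]$ do not depend on the
field.

\begin{definition}
Write $M\preceq X$ if $[E_i,M]\le[E_i,X]$ for all $i$. The dimension vectors
of $M$ and $X$ are allowed to differ.
\end{definition}

This is a transitive relation on $\Phi$, independent of the field.

Let $\Gr{\dv e}{X}$ be the set of subrepresentations of $X$ of dimension vector
$\dv e$. A filtration is a sequence of dimension vectors
$\fd=(0=\dv d^0\le\dots\le\dv d^\nu)$. If $\dimv X=\dv d^\nu$, then
$\Fl{\fd}{X}$ is the set of flags of type $\fd$, that is, chains of
subrepresentations $0=U^0\subseteq\dots\subseteq U^\nu=X$ with
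$\dimv U^t=\dv d^t$. We need no scheme structure on these sets.

Suppose that $k$ is algebraically closed. The group $\GL_{\dv d}$ acts on the
affine space $\Rep(\dv d)$ of representations of dimension vector $\dv d$, and
the orbit $\Orbit_X$ is open if $\Ext^1(X,X)=0$. Each function
$X\mapsto[E,X]$ is upper semicontinuous, being the nullity of a matrix which
depends polynomially on $X$. Let $\A_\fd\subseteq\Rep(\dv d^\nu)$ be the set of
representations which have a flag of type $\fd$. Then
$\A_\fd=\GL_{\dv d^\nu}\cdot L_\fd$, where $L_\fd$ is the linear space of
representations preserving a fixed flag of graded subspaces. Hence $\A_\fd$ is
non-empty and irreducible.

\section{Grassmannians of subfunctors}\label{sec:subfun}

In this section $k$ is any field, and $M$ and $X$ are $k$-representations.

\begin{definition}
Let $\G(M,X)$ be the set of tuples $(F_1,\dots,F_n)$ of subspaces
$F_i\subseteq\Hom(E_i,X)$ such that, for all $i$ and $j$,
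\[
\dim F_i=[E_i,M]\qquad\text{and}\qquad F_j\circ\Hom(E_i,E_j)\subseteq F_i .
\]
\end{definition}

\begin{lemma}\label{lem:tower}
The set $\G(M,X)$ is non-empty if and only if $M\preceq X$. In that case, if
$k=\F_q$, then $\#\G(M,X)\equiv1\pmod q$.
\end{lemma}

\begin{proof}
The condition $M\preceq X$ is clearly necessary. Assume that it holds. We
choose $F_n,F_{n-1},\dots,F_1$ in this order. Fix $i$, and suppose that the
$F_j$ with $j>i$ have been chosen and satisfy the conditions among themselves.
For a direct sum $Y=\bigoplus_sE_{j_s}$ with all $j_s>i$, put
\[
F(Y):=\bigoplus_sF_{j_s}\subseteq\Hom(Y,X).
\]
Then $\dim F(Y)=[Y,M]$. Writing a morphism $g\colon Y\to Y'$ between two such
sums as a matrix shows that $F(Y')\circ g\subseteq F(Y)$.

Consider the exact sequence
\[
E_i\xrightarrow{\ \varphi\ }B:=\bigoplus_{j>i}E_j^{[E_i,E_j]}
\xrightarrow{\ \pi\ }C\longrightarrow0,
\]
where the components of $\varphi$ run through bases of the spaces
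$\Hom(E_i,E_j)$ and $\pi$ is the cokernel. Since $\End(E_i)=k$ and
$\Hom(E_j,E_i)=0$ for $j>i$, the admissible choices for $F_i$ are exactly the
subspaces of $\Hom(E_i,X)$ of dimension $[E_i,M]$ which contain
$W:=F(B)\circ\varphi$.

Every indecomposable summand of $C$ receives a non-zero map from $B$, so by
\eqref{eq:order} it is some $E_j$ with $j>i$. Thus $F(C)$ is defined, once we
fix a decomposition of $C$. The space $F(C)\circ\pi$ has dimension $[C,M]$
because $\pi$ is onto, and it lies in the kernel of the surjection
$F(B)\to W$ because $\pi\varphi=0$. Therefore
\[
\dim W\le[B,M]-[C,M]\le[E_i,M]\le[E_i,X],
\]
where the middle inequality comes from the exact sequence
\begin{equation}\label{eq:leftexact}
0\to\Hom(C,M)\to\Hom(B,M)\to\Hom(E_i,M).
\end{equation}
So, whatever the earlier choices were, the choices for $F_i$ form a non-empty
Grassmannian of subspaces of $\Hom(E_i,X)/W$. Over $\F_q$ it has $1$ modulo $q$
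points. Both claims follow by descending induction on $i$.
\end{proof}

For a subrepresentation $U\subseteq X$ we regard $\Hom(E_i,U)$ as a subspace of
$\Hom(E_i,X)$, so that $\G(M,U)\subseteq\G(M,X)$.

\begin{lemma}\label{lem:sort}
The set $\G(M,X)$ is the disjoint union of the sets $\G(M,U)$ for
$U\in\Gr{\dimv M}{X}$.
\end{lemma}

\begin{proof}
Let $F\in\G(M,X)$. Each $P_a$ is one of the $E_i$. Let
$U_a\subseteq\Hom(P_a,X)=X_a$ be the corresponding member of $F$. It has
dimension $[P_a,M]=\dim M_a$. Stability under the morphisms $P_b\to P_a$ says
that $U=(U_a)$ is a subrepresentation. If $f\in F_i$ and
$x\in(E_i)_a=\Hom(P_a,E_i)$, then $f(x)=f\circ x\in U_a$. So $f$ maps into $U$,
and $F\in\G(M,U)$. If also $F\in\G(M,U')$ with $\dimv U'=\dimv M$, then
$U_a\subseteq U'_a$ for all $a$, and hence $U=U'$.
\end{proof}

Comparing the two lemmas gives the following.

\begin{theorem}\label{thm:count}
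The set
\[
Z:=\{\,U\subseteq X\mid\dimv U=\dimv M,\ M\preceq U\,\}
\]
of subrepresentations is non-empty if and only if $M\preceq X$. In that case,
if $k=\F_q$, then $\#Z\equiv1\pmod q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tower} applied to $U$, the non-empty pieces in
Lemma~\ref{lem:sort} are those with $U\in Z$, and over $\F_q$ each has $1$
modulo $q$ elements. So $Z$ is non-empty exactly when $\G(M,X)$ is, and
$\#Z\equiv\#\G(M,X)\pmod q$. Now apply Lemma~\ref{lem:tower} to $X$.
\end{proof}

\section{Counting quiver flags}\label{sec:flags}

\begin{proposition}\label{prop:flags}
For each filtration $\fd$ there is a class $M_\fd\in\Phi$ of dimension vector
$\dv d^\nu$ with the following property. For every field $k$ and every
$k$-representation $X$ of dimension vector $\dv d^\nu$, the set $\Fl{\fd}{X}$
is non-empty if and only if $M_\fd\preceq X$. In that case, if $k=\F_q$, then
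$\#\Fl{\fd}{X}\equiv1\pmod q$.
\end{proposition}

\begin{proof}
We use induction on $\nu$. For $\nu=0$ take $M_\fd=0$. For $\nu\ge1$ let $\fd'$
be $\fd$ without its last term, and put $M':=M_{\fd'}$. Sorting the flags by
$U=U^{\nu-1}$ gives
\[
\Fl{\fd}{X}=\coprod_{U\in\Gr{\dv d^{\nu-1}}{X}}\Fl{\fd'}{U}.
\]
By induction the non-empty pieces are those with $M'\preceq U$, and over $\F_q$
each has $1$ modulo $q$ elements. Theorem~\ref{thm:count} now gives both claims
with $M'$ in place of $M_\fd$.

It remains to replace $M'$ by a class of dimension vector $\dv d^\nu$. Over an
algebraically closed field we have just shown that
\[
\A_\fd=\{\,X\in\Rep(\dv d^\nu)\mid M'\preceq X\,\}.
\]
This set is irreducible, so by semicontinuity it has a point $M_\fd$ at which
all $n$ functions $[E_i,-]$ attain their minima on $\A_\fd$. Let
$\dimv X=\dv d^\nu$. If $M'\preceq X$, then $M_\fd\preceq X$ by minimality. The
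converse holds because $M'\preceq M_\fd$. This equivalence is a statement about
$\Phi$, so it is valid over every field.
\end{proof}

\section{The Hall algebra at $q=0$}\label{sec:hall}

We recall the two objects to be compared. For $M,N,X\in\Phi$ there is a
polynomial $f^X_{MN}\in\Z[q]$ whose value at $|k|$, for each finite field $k$,
is the number of subrepresentations $U\subseteq X$ with $U\cong N$ and
$X/U\cong M$ \cite{Ri}. The generic Hall algebra $\mathcal{H}_q(Q)$ is the
associative $\Z[q]$-algebra with basis $(u_X)_{X\in\Phi}$ and product
$u_M\diamond u_N=\sum_Xf^X_{MN}u_X$. The $\Q$-algebra $\mathcal{H}_0(Q)$ is
obtained by setting $q=0$ and extending scalars.

Fix an algebraically closed field. The elements of $\mathcal{M}(Q)$ are the
closed irreducible $\GL_{\dv d}$-stable subsets of the spaces $\Rep(\dv d)$.
The product $\A*\mathcal{B}$ consists of the representations which have a
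subrepresentation in $\mathcal{B}$ with quotient in $\A$. This defines a monoid
\cite{Re3}. We write $[\A]\subseteq\Phi$ for the set of classes occurring in
$\A$.

For a word $w=(a_1,\dots,a_r)$ in the vertices put
\[
u_w:=u_{S_{a_1}}\diamond\dots\diamond u_{S_{a_r}},\qquad
\A_w:=\Orbit_{S_{a_1}}*\dots*\Orbit_{S_{a_r}} .
\]
Let $\fd(w)$ be the filtration with successive differences
$\epsilon_{a_r},\dots,\epsilon_{a_1}$. By the definitions,
$\A_w=\A_{\fd(w)}$, and the coefficient $f^X_w\in\Z[q]$ of $u_X$ in $u_w$ counts
the flags of type $\fd(w)$ in $X$ over each finite field.

The next lemma is due to Reineke \cite{Re1}. We include the short proof.

\begin{lemma}\label{lem:words}
The elements of $\mathcal{M}(Q)$ are the orbit closures
$\overline{\Orbit_M}$, $M\in\Phi$, and each of them is of the form $\A_w$.
\end{lemma}

\begin{proof}
The first claim holds since each $\Rep(\dv d)$ has finitely many orbits. Write
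$M=E_{i_1}\oplus\dots\oplus E_{i_r}$ with $i_1\le\dots\le i_r$. The closed set
$\mathcal{B}:=\Rep(\beta_{i_1})*\dots*\Rep(\beta_{i_r})$ is the union of the
orbits meeting a linear space $L$ of block triangular representations. On a
dense open subset of $L$ the diagonal blocks are isomorphic to the rigid
representations $E_{i_s}$. By \eqref{eq:order} the extensions between these
blocks split, so all points of this subset are isomorphic to $M$. Hence
$\mathcal{B}=\overline{\Orbit_M}$. Finally, $\Rep(\dv d)=\A_w$ if $w$ lists
each vertex $a$ exactly $d_a$ times, with all copies of $a$ before all copies
of $b$ whenever there is an arrow $a\to b$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Wolf]\label{thm:main}
Let $Q$ be a Dynkin quiver. The linear map
\[
\Psi\colon\Q\mathcal{M}(Q)\to\mathcal{H}_0(Q),\qquad
\A\mapsto\sum_{X\in[\A]}u_X,
\]
is an isomorphism of $\Q$-algebras. Moreover, $\Psi(\A_w)=u_w$ for every word
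$w$, and $[\A_w]$ does not depend on the field.
\end{theorem}

\begin{proof}
Let $X\in\Phi$ have the dimension vector of $w$. Put $\delta=1$ if
$M_{\fd(w)}\preceq X$ and $\delta=0$ otherwise. By
Proposition~\ref{prop:flags}, $X\in[\A_w]$ if and only if $\delta=1$, a
condition independent of the field. By the same proposition,
\[
f_w^X(0)\equiv f_w^X(p)\equiv\delta\pmod p
\]
for every prime $p$. Hence $f_w^X(0)=\delta$, which says that
$\Psi(\A_w)=u_w$. In particular $\Psi$ preserves the unit, and
\[
\Psi(\A_w*\A_v)=\Psi(\A_{wv})=u_{wv}=\Psi(\A_w)\diamond\Psi(\A_v).
\]
So $\Psi$ is a homomorphism by Lemma~\ref{lem:words}. Finally,
$\Psi(\overline{\Orbit_M})$ is $u_M$ plus terms $u_X$ with
$\dim\Orbit_X<\dim\Orbit_M$. In each dimension vector $\Psi$ is therefore given
by a finite unitriangular matrix, and it is bijective.
\end{proof}

\begin{remark}
The proof works with $\Z$ in place of $\Q$. It also recovers the Dynkin case of
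Bongartz's theorem \cite{Bo} that the Hom order is the degeneration order.
Indeed, if $\overline{\Orbit_M}=\A_w$, then $M_{\fd(w)}\preceq M$ by
Proposition~\ref{prop:flags} and $M\preceq M_{\fd(w)}$ by semicontinuity. So
$\overline{\Orbit_M}$ consists of the $X$ with $\dimv X=\dimv M$ and
$M\preceq X$.
\end{remark}

\section{Preprojective case}\label{sec:preproj}

Wolf obtains the field independence and the congruence for preprojective
representations of any acyclic quiver \cite[Corollary 6.7]{Wo1}. This is not
needed for Theorem~\ref{thm:main}, but our argument gives it as well.

Let $Q$ be acyclic, with Coxeter functors $C^{\pm}$, and fix $r\ge1$. Let
$\mathcal{P}$ be the class of representations $X$ with $(C^+)^rX=0$. We use the
following standard facts \cite{BGP}, \cite[Chapter VIII]{ARS}. The
indecomposables in $\mathcal{P}$ are the non-zero $(C^-)^sP_a$ with $0\le s<r$.
Their dimension vectors are real roots independent of the field, and they can
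be numbered $E_1,\dots,E_n$, independently of the field, so that
\eqref{eq:order} holds. An indecomposable outside $\mathcal{P}$ has no non-zero
map to a member of $\mathcal{P}$. By adjunction, $X\in\mathcal{P}$ if and only
if $\Hom((C^-)^rkQ,X)=0$. Hence $\mathcal{P}$ is closed under
subrepresentations and meets each $\Rep(\dv d)$ in an open set.

\begin{theorem}[Wolf]
Let $X$ be a preprojective $k$-representation of an acyclic quiver and let
$\fd$ be a filtration ending in $\dimv X$. Whether $\Fl{\fd}{X}$ is empty
depends only on $\fd$ and on the multiplicities of the indecomposables in $X$,
and not on $k$. If it is non-empty and $k=\F_q$, then
$\#\Fl{\fd}{X}\equiv1\pmod q$.
\end{theorem}

\begin{proof}
Choose $r$ with $X\in\mathcal{P}$. Define $\Phi$, $\preceq$ and $\G$ by means
of the $E_i$ above, for representations in $\mathcal{P}$. In the proof of
Lemma~\ref{lem:tower}, discard the indecomposable summands of $C$ which lie
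outside $\mathcal{P}$. They have no non-zero maps to $M$, so
\eqref{eq:leftexact} stays exact. The rest of Section~\ref{sec:subfun} is
unchanged.

We claim that, for each $\fd$, either Proposition~\ref{prop:flags} holds for
the representations in $\mathcal{P}$, or none of them, over any field, has a
flag of type $\fd$. The second alternative passes from $\fd'$ to $\fd$. If the
first holds for $\fd'$, the induction step gives the criterion $M'\preceq X$
and the congruence as before. If no class in $\Phi$ of dimension vector
$\dv d^\nu$ meets this criterion, the second alternative holds for $\fd$.
Otherwise $\A_\fd\cap\mathcal{P}$ is non-empty and open in $\A_\fd$, hence
irreducible, and we choose $M_\fd$ in it as before. Either alternative implies
the theorem.
\end{proof}

The preinjective case follows by duality.

\end{document}
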